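# OPTIMAL VECTOR-MESON ORIGIN OF THE NUCLEON FORM FACTORS DIPOLE FORMULA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipole formula is derived from vector-meson dominance with any number of mesons, without mass degeneracy and with exact isospin. For arbitrary given masses its best possible accuracy is found in closed form. Then, for arbitrary spectral functions, a relative accuracy ε on the whole space-like axis is shown to require a total coupling strength $W\ge[K'(\varepsilon)-E'(\varepsilon)]/\pi$, where $K'$ and $E'$ are complete elliptic integrals. Equality holds for exactly one spectral function, a geometric tower of narrow mesons. The error $1/(8W^2)$ of the ρ–ω derivation is thereby reduced to $(4/e)e^{-\pi W}$. Finally, the optimal exponent is determined for a physical threshold and a finite range of momentum transfer.

---

Elastic electron–nucleon scattering measures the four Sachs form factors as functions of the squared momentum transfer $t$. At moderate space-like $t$ they roughly follow the dipole formula

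$$G_E^p\approx\frac{G_M^p}{1+\mu_p}\approx\frac{G_M^n}{\mu_n}\approx G_D(t)=\frac1{(1-t/\lambda)^2},\qquad G_E^n\approx0,\tag{1}$$

where $\lambda=0.71\ \mathrm{GeV}^2$ and $\mu_p,\mu_n$ are the anomalous magnetic moments. A spectral representation contains no double pole, so (1) can only be approximate.

Weisenpacher [1] obtained (1) from the vector-meson-dominance (VMD) model, the OZI rule and the quark counting rules [2] by merging the ρ and ω poles. This gives $\lambda\approx0.60\ \mathrm{GeV}^2$ and needs coupling ratios near $+53$ and $-52$. It also violates isospin, because the ρ couplings to the proton and neutron are not opposite. Later the asymptotic conditions were solved for any number of mesons [3]. Masjuan, Ruiz Arriola and Broniowski [4] used isospin-symmetric products of monopoles, which overlap with the dipole when the masses vary within their half-widths. Dipole-like behaviour has also been traced to cancellations in fitted models [5] and found in a holographic tower of mesons [6]. Modern fits describe the data in detail [7, 8]. To our knowledge, none of these works determines how accurately mesons can produce (1), or how large their couplings must be.

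In this paper both questions are answered, in Results I–III below. The tools are classical: Chebyshev–Markov fractions and the Bernstein–Walsh estimate [9], and Zolotarev's elliptic fractions [10]. Replacing a derivative by an alternating sum of values is the idea of the Riesz–Boas interpolation formula [11]. Related extremal problems, for functions analytic in a strip and for connected lemniscates, are treated in [12].

We begin with the unsubtracted dispersion relation for an isoscalar or isovector form factor $G$, and the superconvergence relation implied by quark counting,

$$G(t)=\int_0^\infty\frac{d\sigma(s)}{s-t},\qquad\int_0^\infty d\sigma(s)=0.\tag{2}$$

Here $d\sigma=\pi^{-1}\mathrm{Im}\,G\,ds$ is a finite real measure, so widths and continua are allowed. The VMD model is the special case

$$G(t)=\sum_{i=1}^Nc_i\frac{m_i^2}{m_i^2-t},\qquad\sum_{i=1}^Nc_im_i^2=0,\tag{3}$$

with $0<m_1<\dots<m_N$, $N\ge2$, and coupling ratios $c_i=f_{iNN}/f_i$.

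We say that $G$ obeys the dipole formula with *accuracy* $\varepsilon\in(0,1)$ in the window $-T\le t<0$, $T\le\infty$, if for some constant $A>0$

$$\left|\frac{G(t)}{A\,G_D(t)}-1\right|\le\varepsilon\tag{4}$$

throughout the window. The constant only centres the error band: if $G(0)=1$, then $|1/A-1|\le\varepsilon$ and $|G/G_D-1|\le2\varepsilon/(1-\varepsilon)$. The size of the couplings is measured by the *strength*

$$W=\frac1{A\lambda}\int|d\sigma|,\tag{5}$$

which for (3) equals $\sum|c_i|m_i^2/(A\lambda)$.

For $N=2$ and $G(0)=1$ one has the form factor of [1],

$$G(t)=\frac1{(1-t/m_1^2)(1-t/m_2^2)}.\tag{6}$$

Put $\lambda=m_1m_2$ and $d=\ln(m_2/m_1)$. On the space-like axis $G/G_D$ ranges between $\cosh^{-2}(d/2)$ and 1, and $AW=1/\sinh d$. For small $d$ this gives

$$\varepsilon\simeq\frac1{8W^2}.\tag{7}$$

The ρ and ω masses give $d=0.0095$, $\varepsilon=1.1\times10^{-5}$ and $W=105$.

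Now let the masses and $\lambda>0$ be arbitrary. The variable $z=\sqrt{t/(1+t/T)}$ maps the Riemann sphere, cut along the window, onto the half-plane $\mathrm{Re}\,z>0$. Write $z_i=z(m_i^2)$ and $\zeta=z(\lambda)$, and define

$$B(z)=\prod_{i=1}^N\frac{z_i-z}{z_i+z},\qquad f(z)=B(\zeta)+B'(\zeta)(\zeta+z_1)\frac{z-\zeta}{z+z_1},\qquad\Phi=1-\frac fB.\tag{8}$$

In the window $z$ is imaginary, so that $|B|=1$ and

$$|f|\le\eta\equiv|B(\zeta)|+|B'(\zeta)|\,(\zeta+z_1)\max(1,\zeta/z_1).\tag{9}$$

For $\eta<1$ our generalization of (6) is

$$G(t)=G_D(t)\,\frac{\Phi(z)\Phi(-z)}{\Phi(0)^2}.\tag{10}$$

The pole of $f$ is cancelled by a zero of $1/B$. Hence $\Phi(z)\Phi(-z)$, being even in $z$, is a rational function of $t$ with at most simple poles at the $m_i^2$, and it is finite at infinity. Since $B-f$ has a double zero at ζ, the double pole of $G_D$ is removed, or reduced to a simple pole if λ equals some $m_i^2$. Thus (10) has the form (3), with $G(0)=1$ and $G=O(t^{-2})$.

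In the window $\Phi(z)\Phi(-z)=|\Phi|^2$ lies between $(1-\eta)^2$ and $(1+\eta)^2$. Therefore (10) obeys the dipole formula with accuracy

$$\varepsilon=\frac{2\eta}{1+\eta^2}.\tag{11}$$

The second term of (9) vanishes when

$$\sum_{i=1}^N\frac{z_i}{z_i^2-\zeta^2}=0.\tag{12}$$

The left side increases from $-\infty$ to $+\infty$ in each gap $(z_j,z_{j+1})$, so each gap contains exactly one root $\zeta_j=z(\lambda_j)$. There η equals $b_j=|B(\zeta_j)|<1$. Equation (12) replaces the averaging of masses in [1]. For $N=2$ and $T=\infty$ it gives $\lambda=m_1m_2$, and (10) becomes (6).

We now show that no other choice does better. Let any $G$ of the form (3) satisfy (4). We may assume that λ differs from all $m_i^2$, since a small shift of λ changes ε arbitrarily little. The rational function

$$R(t)=\frac1\varepsilon\left(1-\frac{G(t)}{AG_D(t)}\right)$$

has at most simple poles at the $m_i^2$ and no others. It takes values in $[-1,1]$ in the window, and $R-1/\varepsilon$ has a multiple zero at λ.

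Let $\gamma(w)=\ln|w+\sqrt{w^2-1}|\ge0$ be the Green function of the complement of $[-1,1]$. The function $\gamma(R)+\ln|B|$ is subharmonic away from the window and the points $m_i^2$. It is bounded above near those points and tends to zero at the window. The maximum principle gives

$$|B(z(t))|\le e^{-\gamma(R(t))}.\tag{13}$$

Take $0<\ell<\gamma(1/\varepsilon)$, and let $U$ be the component of $\{t:\gamma(R(t))>\ell\}$ containing λ. The function $R$ maps $U$ properly onto the exterior of an ellipse, including infinity. Because of the multiple zero at λ, the degree of this map is at least two. So $U$ contains two distinct poles $m_j^2<m_l^2$ and a path joining them.

Somewhere on that path $|z|=\zeta_j$. For $\mathrm{Re}\,z>0$ each factor of $B$ satisfies

$$\left|\frac{z_i-z}{z_i+z}\right|\ge\frac{\big|z_i-|z|\big|}{z_i+|z|},$$

so (13) gives $b_j<e^{-\ell}$. Letting $\ell\to\gamma(1/\varepsilon)=\mathrm{arccosh}(1/\varepsilon)$ proves (14) below. The last assertion of the result follows from (13) at $t=\lambda_j$.

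**Result I.** *For given meson masses, the best accuracy over all couplings in (3) and all $\lambda>0$ is*

$$\varepsilon=\frac{2b}{1+b^2},\qquad b=\min_jb_j.\tag{14}$$

*It is attained by (10) at the corresponding root of (12). At every root $\lambda_j$, the form factor (10) has the best accuracy possible for that dipole parameter, namely $2b_j/(1+b_j^2)$.*

Isospin can now be kept exactly. Let $G^v$ and $G^s$ be (10) built from the ρ family and the ω family respectively, with no φ contribution, and put

$$G_E^{p,n}=\tfrac12(G^s\pm G^v),\qquad G_M^{p,n}=\tfrac12\big[(1+\mu_p+\mu_n)G^s\pm(1+\mu_p-\mu_n)G^v\big].\tag{15}$$

Take the first $N$ members of a tower with $m_i\to\infty$. If $T<\infty$, or if $T=\infty$ and $\sum1/m_i=\infty$, then $B$ tends to zero locally uniformly in $\mathrm{Re}\,z>0$. The same then holds for $B'$, so $\eta\to0$. Linear Regge towers satisfy this condition. For them (15) reproduces all four relations (1) to any accuracy on the whole space-like axis, for any λ, including $0.71\ \mathrm{GeV}^2$.

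A few mesons already give the dipole shape for $T=\infty$. The isovector masses 0.775, 1.465 and 1.720 GeV give $\lambda_1=0.97\ \mathrm{GeV}^2$ and $\varepsilon=1.3\%$, whereas the first two alone cannot do better than about 5%. The isoscalar masses 0.783, 1.410 and 1.670 GeV give $\lambda_1=0.96\ \mathrm{GeV}^2$ and $\varepsilon=1.05\%$.

For $\lambda=0.71\ \mathrm{GeV}^2$ one may use four effective poles with $m_i/\sqrt\lambda=\frac12,\frac34,\frac43,2$, all above the three-pion threshold. Then $b_2=1/441$ and

$$G(t)=\frac{(1+t/\lambda)^2-(125/48)^2\,t/\lambda}{\prod_{i=1}^4(1-t/m_i^2)}.\tag{16}$$

Here $c_i=-0.297,\ 1.870,\ -0.592,\ 0.019$, with $\varepsilon=0.45\%$ and $W=2.24$.

We turn to the least strength needed for a given accuracy, allowing all spectral functions (2). First take $T=\infty$, and rescale $G$ so that $A=1$. We use Jacobi elliptic functions [10] of modulus $k=\varepsilon$. The complete elliptic integrals are $K,E$ for this modulus and $K',E'$ for the modulus $\sqrt{1-k^2}$. For integers $n$ and $j$ define

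$$v(t)=\frac{K'}\pi\ln\frac t\lambda,\qquad\xi=e^{\pi K/K'},\qquad s_n=\lambda\xi^{2n+1},\qquad x_j=\lambda\xi^{2j}.$$

The functions $\mathrm{sn}\,v$ and $\mathrm{dc}\,v=\mathrm{dn}\,v/\mathrm{cn}\,v$ have period $2iK'$, so they are single-valued in $t\ne0$. Consider

$$G_*(t)=G_D(t)\,[1-\mathrm{dc}\,v(t)].\tag{17}$$

Since $\mathrm{dc}(v+iK')=k\,\mathrm{cd}\,v$, for $x>0$ we have

$$G_*(-x)=G_D(-x)\,[1-k\,\mathrm{cd}\,v(x)],\tag{18}$$

so $G_*$ has accuracy ε. The bracket in (17) has a double zero at λ and simple poles at the $s_n$. The residue of $\mathrm{dc}\,v$ at $(2n+1)K$ is $(-1)^{n+1}$, which leads to

$$G_*(t)=\sum_{n=-\infty}^\infty\frac{a_n}{s_n-t},\qquad a_n=(-1)^{n+1}\frac\pi{K'}\,s_nG_D(s_n).\tag{19}$$

To justify (19), use the circles $|t|=\lambda\xi^{2j+1/2}$. On them the elliptic functions are uniformly bounded, and $|s_n-t|\ge\mathrm{const}\cdot\max(s_n,|t|)$. The $a_n$ are absolutely summable. So $t$ times the difference of the two sides of (19) is holomorphic for $t\neq0$ and uniformly bounded on the circles, hence constant. It tends to zero as $j\to-\infty$, which proves (19). The limit $j\to+\infty$ then gives $\sum a_n=0$, so $G_*$ satisfies (2).

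For the lower bound we use $h(s)=\mathrm{sn}\,v(s)$. For $s>0$ it satisfies $|h|\le1$, with equality only at the points $s_n$, where $h(s_n)=(-1)^n$. Its poles lie at $s=-x_j$, and

$$h(s)=\frac\pi{kK'}\sum_{j=-\infty}^\infty(-1)^j\left[\frac{x_j}{x_j+\lambda}-\frac{x_j}{x_j+s}\right].\tag{20}$$

Indeed, the residue of $\mathrm{sn}\,v$ at $2jK+iK'$ is $(-1)^j/k$, so the difference $\delta(s)$ of the two sides is holomorphic for $s\ne0$. The function $s\delta'(s)$ changes sign under $s\to\xi^2s$. It is therefore bounded, constant and zero. Finally $\delta(\lambda)=0$.

The numbers $x_j/(x_j+s)$ lie in $(0,1)$ and are monotone in $j$. The partial sums of (20) are thus bounded uniformly in $s>0$, and the series can be integrated term by term against $d\sigma$. Superconvergence removes the constants and leaves the sum rule

$$-\int h\,d\sigma=\frac\pi{kK'}\sum_j(-1)^jx_jG(-x_j).\tag{21}$$

We need two sums for the dipole,

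$$\frac\pi{kK'}\sum_j(-1)^jx_jG_D(-x_j)=\frac{\lambda K'}\pi,\qquad\frac\pi{K'}\sum_jx_jG_D(-x_j)=\frac{\lambda E'}\pi.\tag{22}$$

By (20), the first is $\lambda^2h'(\lambda)$. For the second, note that $x_jG_D(-x_j)=\frac\lambda4\,\mathrm{sech}^2(j\pi K/K')$ and set $u=0$ in the classical expansion

$$\mathrm{dn}^2u=1-\frac{E'}{K'}+\Big(\frac\pi{2K'}\Big)^2\sum_j\mathrm{sech}^2\frac{\pi(u-2jK)}{2K'}.$$

Its two sides have the same periods and principal parts, and by Legendre's relation both have mean value $E/K$.

Now write $G(-x_j)=G_D(-x_j)(1+e_j)$, where $|e_j|\le k$ by (4). Relations (21) and (22) give

$$\int|d\sigma|\ \ge\ -\int h\,d\sigma\ \ge\ \frac\lambda\pi\,(K'-E').\tag{23}$$

For $G_*$ both steps are equalities, because $-h(s_n)a_n=|a_n|$ and, by (18), $e_j=-(-1)^jk$.

Conversely, suppose both steps are equalities for some $G$. Then σ is concentrated on the $s_n$, and $e_j=-(-1)^jk$. Both $G/G_D$ and $G_*/G_D$ have extrema at every $-x_j$, so $G-G_*$ has double zeros there. The function $\mathrm{cn}\,v\,\mathrm{dn}\,v$ has double poles at the $-x_j$ and zeros at the $\pm s_n$. Hence $t\,(G-G_*)\,\mathrm{cn}\,v\,\mathrm{dn}\,v$ is holomorphic for $t\ne0$. It is bounded on the circles used above, so it is constant, and it vanishes at $-s_n$. Thus $G=G_*$.

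**Result II.** *Every form factor (2) obeying the dipole formula with accuracy ε on the whole space-like axis satisfies*

$$W\ge\frac{K'(\varepsilon)-E'(\varepsilon)}\pi.\tag{24}$$

*Equality holds if and only if $G=AG_*$.*

Narrow poles were not assumed here. They follow from minimality, as do their alternating signs and geometrically spaced masses.

Since $d(K'-E')/dk=-E'/k$ and $E'\ge1$, the function $K'-E'+\ln k$ decreases from $\ln4-1$ to 0 on $(0,1)$. The best accuracy at strength $W$ therefore obeys

$$e^{-\pi W}\le\varepsilon_{\min}(W)\le\frac4e\,e^{-\pi W},\tag{25}$$

and the upper value is asymptotically exact. This is exponentially better than (7). The accuracy for which [1] needs $W=105$ is reached with $W=3.75$. An accuracy of 1% needs $W=1.59$. At the accuracy of (16) the bound is 1.84, so four poles come within about 22% of it.

The tower (19) accumulates at $t=0$, while a physical spectral function starts at $t_0=4m_\pi^2$ or $9m_\pi^2$. Moreover, the data follow (1) only in a finite window. We therefore fix $0<t_0<\lambda$ and $T<\infty$, and require σ to be supported in $[t_0,\infty)$. Constants in the $O$-terms below depend only on $t_0$, λ and $T$.

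For an auxiliary threshold τ near $t_0$ put

$$p(s)=s(s-\tau)\Big(1+\frac sT\Big),\qquad w(t)=\int_\tau^t\frac{ds}{\sqrt{p(s)}},\qquad L=w(\infty),\qquad H=\int_0^\tau\frac{ds}{\sqrt{|p(s)|}}.$$

The inverse $t(w)$ is an even elliptic function of order two with periods $2L$ and $2iH$. It maps $[0,L]$ onto $[\tau,\infty]$, and $iH+[0,L]$ onto the window. For an integer $N$ choose the modulus $k$ by $K'/K=2NH/L$, and now set

$$v(t)=\frac{K'}Hw(t),\qquad Z(t)=\mathrm{cd}\,v(t).\tag{26}$$

As a function of $w$, $Z$ is even and has the periods of $t(w)$. It is therefore rational in $t$; it is Zolotarev's fraction of degree $N$. It satisfies $|Z|\le1$ on $[\tau,\infty]$ and $|Z|\ge1/k$ in the window. Its $N$ zeros lie in $(\tau,\infty)$, at $v=K,3K,\dots,(2N-1)K$. Its $N$ poles $t_j$ lie in the window, at the same values of $v$ shifted by $iK'$. Their residues $\beta_j$ have modulus $H\sqrt{|p(t_j)|}/(kK')$. Since $NH/K'=L/(2K)\le L/\pi$,

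$$\sum_j|\beta_j|=O(1/k).\tag{27}$$

The freedom in τ lets us place λ at a zero or at an extremum of $Z$. We have $v(\lambda)=2N\theta K$ with $\theta=w(\lambda)/L$. The substitution $s=\tau+y$ shows that $w(\lambda)$ has a negative τ-derivative, while $L-w(\lambda)$ has a positive one. Hence $d\theta/d\tau<0$. A shift of τ by $O(1/N)$, to either chosen side of $t_0$, thus makes $2N\theta$ an integer of either chosen parity.

As $k\to0$, both $K'$ and $\pi K'/(2K)$ equal $\ln(4/k)+o(1)$. After the shift, $\ln(1/k)$ is therefore a fixed positive multiple of $N$ up to $O(1)$. So $N$ can be chosen with $k$ within a constant factor of ε, either above or below it. Then

$$\lambda v'(\lambda)=\kappa\ln\frac1\varepsilon+O(1),\qquad\kappa=\frac{\lambda w'(\lambda)}H\bigg|_{\tau=t_0}.\tag{28}$$

For the lower bound choose $\tau\le t_0$, $2N\theta$ odd and $k\ge\varepsilon$, so that $|Z'(\lambda)|=v'(\lambda)$. The partial fractions of $Z$, together with (2), give

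$$\int Z\,d\sigma=\sum_j\beta_jG(t_j),\qquad\sum_j\beta_jG_D(t_j)=-\lambda^2Z'(\lambda).$$

On the support of σ we have $|Z|\le1$, and in the window $G_D\le1$. Hence (4) and (27) yield $W\ge\lambda v'(\lambda)-O(1)$.

For the upper bound choose $\tau\ge t_0$, $2N\theta$ even and $k\le\varepsilon$. Then $Z(\lambda)=\pm1$, $Z'(\lambda)=0$ and $Z(\infty)=\pm1$. Consequently

$$G(t)=A\,G_D(t)\left[1-\frac{Z(\lambda)}{Z(t)}\right],\tag{29}$$

with $A$ fixed by $G(0)=1$, has the form (3). All its poles lie above $t_0$, and it has accuracy ε.

The residue of (29) at a zero $t(w_i)$ of $Z$ has modulus $A(H/K')\,g(w_i)$, where

$$g(w)=G_D\frac{dt}{dw}=\frac d{dw}\,\frac{\lambda^2}{\lambda-t(w)}=\frac{\lambda^2w'(\lambda)}{(w-w(\lambda))^2}+O(1),\qquad0\le w\le L.$$

There is no simple-pole term because $g$ is a derivative, and the remainder is uniform for τ near $t_0$. The differences $w_i-w(\lambda)$ are distinct odd multiples of $KH/K'$. The inverse squares of all odd integers sum to $\pi^2/4$, and $K\ge\pi/2$, so

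$$W\le\Big(\frac\pi{2K}\Big)^2\lambda v'(\lambda)+O(NH/K')\le\lambda v'(\lambda)+O(1).$$

With (28), the two bounds give the following.

**Result III.** *Among all spectral functions (2) starting at a threshold $t_0\in(0,\lambda)$, the least strength giving accuracy ε in a finite window is, as $\varepsilon\to0$,*

$$W_{\min}=\kappa\ln\frac1\varepsilon+O(1),\qquad\frac1\kappa=\sqrt{\Big(1-\frac{t_0}\lambda\Big)\Big(1+\frac\lambda T\Big)}\int_0^{t_0}\frac{ds}{\sqrt{s(t_0-s)(1+s/T)}}.\tag{30}$$

*Up to the bounded term it is attained by the normalized VMD form factor (29), which has $O(\ln(1/\varepsilon))$ poles.*

The best accuracy is thus $e^{-W/\kappa}$ within constant factors. For $\lambda=0.71\ \mathrm{GeV}^2$ and the window $T=5\ \mathrm{GeV}^2$ used in [1], one finds $1/\kappa=3.16$ in the isovector channel and $2.89$ in the isoscalar channel. The physical thresholds change the exponent π of (25) by less than 10%.

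All numbers above come from substitution into the formulas; no data were fitted. The value $0.71\ \mathrm{GeV}^2$ remains an empirical input, and the small nonzero $G_E^n$ is not predicted. For $N>2$, normalization and asymptotics do not fix the couplings. Ours are selected by closeness to the dipole and are not claimed to be the physical ones. The constructions do not impose time-like constraints or QCD logarithms, but adding such conditions cannot invalidate the lower bounds.

In conclusion, the dipole formula needs neither the ρ–ω degeneracy, nor isospin violation, nor very large couplings. For any meson spectrum its best accuracy is (14). Over all spectral functions, the best accuracy improves exponentially with the coupling strength, exactly as given by (24) on the whole axis and at the rate (30) with a physical threshold and a finite window.
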